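\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Quot}{\mathsf{Quot}}
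\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\init}{in}

\begin{document}
\title{The logarithmic Quot space: foundations without tropical supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kennedy-Hunt's theorem that the logarithmic Quot space of a simple normal crossings pair is a separated and universally closed logarithmic algebraic space, in which the transverse quotients are open. The proof uses no piecewise linear spaces, tropical supports or Gr\"obner theory. We keep track only of the vertices of an expansion at which a quotient has finite stabiliser. These vertices determine the quotient, and they supply the linear equations for moving it to another expansion. The valuative criterion follows from the classical flattening theorem, by one argument for all logarithmic structures on the generic point.
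\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $X$ be a smooth projective variety over $\C$ with a simple normal crossings divisor $D$, and let $\cE$ be a logarithmically flat coherent sheaf on $X$. The quotients of $\cE$ transverse to the strata of $D$ form an open subscheme $\Quot(X,\cE)^o$ of Grothendieck's Quot scheme. Their limits live on expansions of $X$, and Kennedy-Hunt \cite{KH} assembled quotients on expansions into the \emph{logarithmic Quot space} $\Quot(X,\cE)$. A point of this space has representatives on many expansions, and there need not be a smallest one. The foundations therefore turn on one question.
\begin{center}
\fbox{\parbox{0.95\linewidth}{\centering When can a family of quotients on one expansion be moved to another?}}
\end{center}
The answer in \cite{KH} is phrased through the tropical support, a stratification of the cone complex of $X$ by possibly non-convex pieces. Most of that paper develops the geometry and the moduli of these stratifications.
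\begin{center}
\fbox{\parbox{0.95\linewidth}{\centering\textbf{Goal:} replace the tropical support by a finite set of points, and deduce the main theorem.}}
\end{center}

\subsection{Key outcomes}
Each vertex of an expansion corresponds to a torus bundle over a stratum of $X$. We call the vertex \emph{essential} for a quotient if the restriction of the quotient to this bundle has finite stabiliser. The proof rests on three statements.
\begin{enumerate}[(1)]
\item A quotient is determined by its restrictions to the essential vertices. We prove this by looking at an extreme point of the set where two quotients differ.
\item If a quotient moves to a second expansion over one logarithmic point, then it moves over nearby families, as long as its essential vertices remain vertices of that expansion. The new quotient is obtained by pulling back and pushing forward.
\item Over a valuation ring, the homogeneous components of a flattening ideal are monomials. Any subdivision which orders them carries the limit.
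\end{enumerate}

\subsection{The logarithmic Quot space}
The following is the first main theorem of \cite{KH}. The definitions are recalled in Section~\ref{sec:exp}.

\begin{maintheorem}\label{main}
The sheaf $\Quot(X,\cE)$ has the following properties.

\noindent\textbf{Open subscheme.} The map $\Quot(X,\cE)^o\to\Quot(X,\cE)$ is an open immersion.

\noindent\textbf{Representability.} There is a logarithmic scheme $U$, locally of finite type, with a logarithmic \'etale cover $U\to\Quot(X,\cE)$. This map is representable by algebraic spaces with logarithmic structure.

\noindent\textbf{Universally closed and separated.} Both the existence and the uniqueness parts of the valuative criterion hold for $\Quot(X,\cE)$.

\noindent\textbf{Points.} A map from the standard logarithmic point is represented by an expansion of $X$ and a surjection of sheaves on it. Once the expansion is fixed, the surjection is unique.
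\end{maintheorem}

As in \cite[\S8.3]{KH}, the words ``universally closed and separated'' refer to the valuative criteria, with ramified base change allowed; the exact statements are Theorem~\ref{thm:val} and Corollary~\ref{cor:models}. Boundedness is a different theorem, due to Kennedy-Hunt and Ranganathan \cite{KHR}. The other results of \cite{KH}, such as the construction of the space of tropical supports and of models over it, are neither used nor reproved.

Expansions are required to be integral over the base in \cite{KH}, and to have reduced fibres in \cite{KHR}. We impose both conditions, and show in Section~\ref{sec:nonreduced} that the theorem also holds when non-reduced fibres are allowed.

\subsection{Structure of the paper}
Sections~\ref{sec:ess}, \ref{sec:move} and \ref{sec:limits} prove statements (1), (2) and (3). They take the place of \cite[\S\S1--3, 5--7]{KH}. Section~\ref{sec:quot} deduces Theorem~\ref{main}, and Section~\ref{sec:ex} has two examples. Beyond toric geometry and commutative algebra we use three general tools: representability of ordinary Quot functors, flattening by blowup, and base change for a derived fibre product.

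\subsection{Connection to literature}
Several of our ideas come from earlier work.
\begin{enumerate}[(i)]
\item \textbf{Charts and stability.} Covering the moduli space by relative Quot schemes of expansions, subject to finiteness of automorphisms, is the method of Li--Wu \cite{LW}, Maulik--Ranganathan \cite{MR} and \cite{KH}. The action of automorphisms through the positions of vertices is described by Carocci--Nabijou \cite{CN}.
\item \textbf{Tropical supports.} Our essential vertices are the finite corners of the tropical support in \cite{KH}. The principle that they determine a quotient is invoked in \cite[\S8.1]{KH}, and one-parameter degenerations are used in \cite[\S6]{KH}. We prove the principle directly and start from it. The results closest to Proposition~\ref{prop:move} are the comparison of charts in \cite[\S8.1]{KH} and, for a single sheaf and smooth subdivisions, \cite[Theorem B]{KHR}.
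\item \textbf{Descent along modifications.} Functions need not descend along logarithmic modifications; see Molcho--Wise \cite{MW23} and Dell, Hu, Kennedy-Hunt, Manali Rahul and Schimpf \cite{DHKMS}. We avoid this with a transform of Fourier--Mukai type, which we test on fibres as Bridgeland does in \cite[\S4]{Bri}.
\item \textbf{Flat limits.} Achieving transversality by flattening is Tevelev's idea \cite{Tev}, and equivariant flattening is developed by Tevelev--Vogiannou \cite{TV}. Related work of Gabber and Thompson is discussed in \cite{DHKMS}. Our passage from an ideal to its homogeneous components is the classical device of taking the content of a polynomial. The logarithmic valuative criterion is that of Molcho--Wise \cite[\S2.2.5]{MW22}.
\end{enumerate}
An independent approach to logarithmic Hilbert spaces, by Siebert, Talpo and Thomas, is mentioned in \cite{KH}. We have not seen it.

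\subsection{Conventions}
Logarithmic schemes and their fibre products are fine and saturated, and neighbourhoods are strict \'etale. A \emph{logarithmic point} is a logarithmic scheme whose underlying scheme is the spectrum of an algebraically closed field; its \emph{cone} is dual to its characteristic monoid. A \emph{point of $S$} is a strict map from a logarithmic point. Thus any logarithmic point $t\to S$ lies over a point of $S$ with the same underlying scheme. Our moduli data are finitely presented, so they are locally pulled back along strict maps from bases of finite type over $\C$. Outside the valuative criterion, we assume in proofs that the base $S$ is of finite type.

\section{Expansions and logarithmic surjections}\label{sec:exp}
In this section we define the moduli problem and list the toric facts that we need.

\subsection{Quotients over a stack}
A cone $\sigma$ has a torus $\TT_\sigma$ of dimension $\dim\sigma$, a dual monoid $P_\sigma$, and an Artin cone $\cA_\sigma=[\Spec\C[P_\sigma]/\TT_\sigma]$. A cone complex $\Gamma$ has an Artin fan $\cA_\Gamma$, which is logarithmically \'etale over $\C$. Let $\Sigma$ be the cone complex of $(X,D)$ and put $\cA=\cA_\Sigma$. The map $X\to\cA$ is strict and smooth, and the hypothesis on $\cE$ says that it is flat over $\cA$. All pullbacks of $\cE$ are again written $\cE$.

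\begin{definition}
Let $\cZ$ be an algebraic stack over $\cA$, and put $X_\cZ=X\times_\cA\cZ$. A \emph{quotient over $\cZ$} is a finitely presented quotient $q\colon\cE\to\cF$ on $X_\cZ$ such that $\cF$ is flat over $\cZ$.
\end{definition}

Quotients pull back along all maps of stacks over $\cA$.

\begin{lemma}\label{lem:dense}
Let $f\colon\cY\to\cZ$ be quasi-compact and quasi-separated, with $\cO_\cZ\to f_*\cO_\cY$ injective. Two quotients over $\cZ$ with the same pullback to $\cY$ are equal.
\end{lemma}
\begin{proof}
Call the quotients $\cF$ and $\cF'$. By flatness $\cF'\to f_*f^*\cF'$ is injective, so the kernel of $\cE\to\cF$ maps to zero in $\cF'$. Now exchange $\cF$ and $\cF'$.
\end{proof}

\subsection{Expansions}
We allow a subdivision of a cone complex to replace lattices by sublattices of finite index. A strict map $S\to\cA_\sigma$ and a subdivision $\Gamma$ of $\Sigma\times\sigma$ give a proper map
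\[
\cZ=\cA_\Gamma\times_{\cA_\sigma}S\longrightarrow\cA\times S,
\]
which is a monomorphism of functors on logarithmic schemes. A \emph{modification over $S$} is a subfunctor of $\cA\times S$ which has this form locally on $S$. The intersection $\cZ\cap\cZ'$ of two modifications is given by the common refinement.

The logarithmic modifications of $X\times S$ are exactly the stacks $X_\cZ$. Indeed, along a fibre $X\times s$ the local subdivisions defining a logarithmic modification are constant on connected strata. They assemble to a single $\Gamma$, which works near $s$ because $X$ is proper. A sheaf on $X_\cZ$ is logarithmically flat over $S$ precisely when it is flat over $\cZ$.

We call $\Gamma$ \emph{saturated}, and $\cZ$ an \emph{expansion}, if every cone of $\Gamma$ maps onto a face of $\sigma$, surjectively on lattices. The following facts are standard. See \cite[\S\S4--5]{AK}, \cite{Mol} and \cite[I.4]{Ogus} for the first three, and \cite[\S3.5]{Ful} for the last.
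\begin{enumerate}
\item[(T1)] If $\Gamma$ is saturated then $\cA_\Gamma\to\cA_\sigma$ is flat with reduced fibres. Expansions are stable under all logarithmic base changes, and these are ordinary base changes on underlying stacks.
\item[(T2)] Let $\Gamma$ be saturated, and let $S=\Spec R$ have chart $P_\sigma\to R$. Then $\cZ$ is covered by the opens
\[
\cZ_\gamma=[\Spec C_\gamma/H_\gamma],\qquad C_\gamma=R\otimes_{\C[P_\sigma]}\C[P_\gamma],\qquad H_\gamma=\ker(\TT_\gamma\to\TT_\sigma),
\]
where $\gamma$ runs over the cones surjecting onto $\sigma$. A coset of $P_\sigma^{\mathrm{gp}}$ meets $P_\gamma$ in a translate of $P_\sigma$ or not at all. Hence every element of $C_\gamma$ homogeneous for the torus $H_\gamma$ is an $R$-multiple of a monomial.
\item[(T3)] Every $\Gamma$ becomes saturated over the cones of some subdivision of $\sigma$.
\item[(T4)] The map $p$ of Artin fans induced by a subdivision satisfies $Rp_*\cO=\cO$. Changes of lattice are harmless here, since taking invariants of a finite group is exact.
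\end{enumerate}

\subsection{The functor}
Consider pairs $(\cZ,q)$ in which $\cZ$ is an expansion over $S$ and $q$ is a quotient over $\cZ$. Two pairs \emph{match} if their quotients have the same pullback to $\cZ\cap\cZ'$. Note that $\cZ\cap\cZ'$ need not be an expansion.

\begin{definition}[{\cite[\S\S4.3, 8]{KH}}]
The logarithmic Quot space $\Q=\Quot(X,\cE)$ is the strict \'etale sheafification of the presheaf of pairs $(\cZ,q)$, modulo the equivalence relation generated by matching.
\end{definition}

We call two pairs \emph{equivalent} if they define the same section of $\Q$, and we call $q$ a \emph{representative on $\cZ$} of that section.

\section{Essential vertices}\label{sec:ess}
In this section we show that a quotient is determined by its values at finitely many points.

\subsection{Cells and stabilisers}
Let $\cZ$ be an expansion over $S$. Let $s$ be a point of $S$ with field $k$ and cone $\sigma$, so that near $s$ the expansion comes from a subdivision $\Gamma$ of $\Sigma\times\sigma$. The points of $\cZ_s$ are the stacks $BH_\gamma$, for the cones $\gamma$ surjecting onto $\sigma$. The fibres of these cones over a fixed interior point of $\sigma$ form a polyhedral decomposition of $\Sigma$, whose members we call \emph{cells}. Specialisation of points corresponds to passing to larger cells.

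A cone with zero-dimensional cell is the graph of a map of cone complexes $v\colon\sigma\to\Sigma$. We call $v$ a \emph{vertex}. Near $s$ it defines a logarithmic map $v\colon S\to\cA$, whose graph is an open substack of $\cZ$. By (T1), the vertices of $\cZ_t$ correspond bijectively to those of $\cZ_s$ for any logarithmic point $t\to s$.

Let $q$ be a quotient over a stack, and let $z$ be a geometric point of that stack lying over $B\TT_\tau\subset\cA$. Then $X_z$ is a $\TT_\tau$-torsor over an open stratum of $X$, and $\TT_\tau$ acts on the quotients of $\cE$ on $X_z$. The \emph{stabiliser} of $q_z$ is a closed subgroup of $\TT_\tau$, and it contains the image of $\Aut(z)$. For $z$ in $\cZ_s$ the map $\Aut(z)=H_\gamma\to\TT_\tau$ has finite kernel, so the stabiliser can be finite only at a vertex.

\begin{definition}
A vertex $v$ is \emph{essential} for $q$ at $s$ if the stabiliser of $v^*q$ at $s$ is finite.
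\end{definition}

\begin{lemma}\label{lem:inv}
Equivalent pairs $(\cZ,q)$ and $(\cZ',q')$ have the same essential vertices at $s$. For each such vertex $v$ we have $v^*q=v^*q'$ near $s$.
\end{lemma}
\begin{proof}
We may assume that the pairs match. Let $v$ be essential for $q$, and let $u$ be a general interior point of $\sigma$. The smallest cone of the common refinement containing $(v(u),u)$ gives a geometric point of $\cZ_s\cap\cZ'_s$ lying over $v$. At its image in $\cZ'_s$ the quotient $q'$ has finite stabiliser. That image is therefore an essential vertex $v'$ with $v'(u)=v(u)$. There are finitely many vertices and $u$ is general, so $v'=v$. The graph of $v$ now lies in $\cZ\cap\cZ'$, where the quotients agree.
\end{proof}

\begin{lemma}\label{lem:open}
A vertex which is essential at $s$ is essential at all points near $s$.
\end{lemma}
\begin{proof}
We show that the locus where $v^*q\colon\cE\to\cF$ has finite stabiliser is constructible and stable under generisation.

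After stratifying $S$, we may assume that $S\to\cA$ factors through a single $\C$-point, with group $\TT_\tau$. By generic freeness we may also assume that $\cF$ is a free $\cO_S$-module on each member of a finite invariant affine cover of $X_S$. The condition that $g^{\pm1}\cdot\ker(v^*q)$ map to zero in $\cF$ then defines a closed subscheme of $\TT_\tau\times S$. Its fibres are the stabilisers, which gives constructibility.

Now let $S$ be a trait, and lift $v$ to the affine space $\Spec\C[P_\tau]$. A one-parameter subgroup in the stabiliser at the generic point fixes the whole lift, so it acts on $X_S$ over $S$. It fixes $v^*q$ by Lemma~\ref{lem:dense}, and so lies in the stabiliser at the closed point.
\end{proof}

\subsection{An identity principle}
\begin{proposition}\label{prop:id}
Let $A$ be $k$ or $k[\epsilon]/\epsilon^2$, and let $q,q'$ be quotients over $\cZ_s\otimes_kA$. Suppose that they agree at every vertex which is essential for the reduction to $k$ of either of them. Then $q=q'$.
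\end{proposition}
\begin{proof}
Call a cell \emph{bad} if $q$ and $q'$ differ over $BH_\gamma\otimes A$. By Lemma~\ref{lem:dense}, agreement over a point of $\cZ_s$ gives agreement over its closure. So the bad cells form a closed subcomplex $\Delta$. Since $\cZ_s$ is reduced, the same lemma shows that it is enough to prove $\Delta=\emptyset$.

Suppose that $\Delta$ meets a cone $\mathbb R^r_{\geq0}$ of $\Sigma$, and let $x$ be the lexicographically least point of the intersection. It is not the midpoint of a segment in $\Delta\cap\mathbb R^r_{\geq0}$, so it is the cell of a vertex $v$. Write $q_v\neq q'_v$ for the quotients there, and let $\tau$ be the cone of $\Sigma$ containing $x$ in its interior.

Let $Z$ be the fibre of $\cZ_s\to\cA\times s$ over the point $v$. It is proper and $X_Z=X_v\times Z$, so $q$ and $q'$ give families of quotients on $X_v$ parametrised by $Z\otimes A$. The vertex gives an open subset $\TT_\tau\subset Z$, over which these families consist of the translates of $q_v$ and $q'_v$. The closure of $\TT_\tau$ is the toric variety, or toric stack, of the star of $x$ in $\tau$.

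Let $\lambda$ be a non-trivial one-parameter subgroup of $\TT_\tau$. After passing to a multiple, it extends to a map $\mathbb P^1\to Z$. The points $0$ and $\infty$ land in the cells whose interiors contain $x\pm\delta\lambda$ for small $\delta>0$, and these cells are not both bad. Inverting $\lambda$ if necessary, we obtain
\[
\init_\lambda q_v=\init_\lambda q'_v,
\]
where $\init_\lambda$ denotes the member over $0\in\mathbb P^1$, that is, the flat limit of the translates.

Suppose that $\lambda$ fixes the reduction $\cE\to\cF_0$ of $q_v$, with kernel $\cK_0$. By Lemma~\ref{lem:dense} the family given by $q$ over $\mathbb P^1_A$ has constant reduction. The first-order deformations of this constant family are classified by
\[
\Hom_{X_v\times\mathbb P^1}(\cK_0\boxtimes\cO,\cF_0\boxtimes\cO)=\Hom_{X_v}(\cK_0,\cF_0),
\]
so they are all constant along $\mathbb P^1$. Thus $\lambda$ fixes $q_v$ itself. The same applies to $q'_v$.

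The bad vertex $v$ is essential for neither reduction. We may therefore choose $\lambda$ fixing $q_v$ and $\mu$ fixing $q'_v$, both normalised as above. Then
\[
q_v=\init_\lambda q_v=\init_\lambda q'_v,\qquad q'_v=\init_\mu q'_v=\init_\mu q_v.
\]
As $\lambda$ commutes with $\mu$, it fixes all $\mu$-translates of $q_v$, and hence fixes their flat limit $q'_v$. So $q'_v=\init_\lambda q'_v=q_v$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:unique}
A section of $\Q$ has at most one representative on a given expansion. In particular, local representatives on one expansion glue.
\end{corollary}
\begin{proof}
Let $q\colon\cE\to\cF$ and $q'\colon\cE\to\cF'$ be equivalent quotients over $\cZ$. By Krull's intersection theorem we may assume that $S$ is local and Artinian, with closed point $s$. They agree at the essential vertices by Lemma~\ref{lem:inv}, so $q_s=q'_s$ by Proposition~\ref{prop:id}.

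By induction on length we may assume that they agree modulo an ideal of length one. The map $\ker q\to\cF'$ is then given by a homomorphism $\phi\colon\ker q_s\to\cF_s$, which vanishes at the essential vertices. This $\phi$ classifies a deformation of $q_s$ over $k[\epsilon]/\epsilon^2$. Proposition~\ref{prop:id} shows that it is the trivial deformation, so $\phi=0$. By symmetry $q=q'$.
\end{proof}

\section{Moving a quotient between expansions}\label{sec:move}
In this section $\cZ$ and $\cZ'$ are expansions over $S$, and $q'\colon\cE\to\cF'$ is a quotient over $\cZ'$. We describe the locus where $q'$ has a representative on $\cZ$.

\subsection{Pulling back and pushing forward}
We need two facts from commutative algebra.
\begin{enumerate}
\item[(C1)] Over a noetherian ring, a map of flat modules which is bijective on all geometric fibres is an isomorphism. To see this, apply \cite[Lemma 2.12]{Nee} to its cone. The same holds over a derived ring $A$ with $\pi_0A$ noetherian, since a flat module $M$ has $\pi_iM=\pi_iA\otimes_{\pi_0A}\pi_0M$.
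\item[(C2)] Let $A\to B$ be a local map of noetherian local rings, and let $k$ be the residue field of $A$. Let $G$ be a bounded above complex of finite $B$-modules with $G\otimes^L_Ak$ concentrated in degree zero. Then $H^{>0}(G)=0$, and $H^0(G)$ is $A$-flat with fibre $G\otimes^L_Ak$. Indeed, the vanishing follows from Nakayama's lemma. Then $\mathrm{Tor}_1^A(H^0(G),k)$ is a quotient of $H^{-1}(G\otimes^L_Ak)=0$, and the local criterion for flatness applies.
\end{enumerate}

\begin{proposition}\label{prop:move}
Let $t\to S$ be a logarithmic point lying over the point $s$. Assume that
\begin{enumerate}[(a)]
\item the pullback $q'_t$ has a representative on $\cZ_t$, and
\item every essential vertex of $q'$ at $s$ is a vertex of $\cZ_s$.
\end{enumerate}
Then near $s$ there is a quotient over $\cZ$ which matches $q'$.
\end{proposition}
\begin{proof}
The stacks underlying $\cZ_t$ and $\cZ_s$ are the same, so (a) provides a quotient $q_0\colon\cE\to\cF_0$ over $\cZ_s$. By (b) and Lemma~\ref{lem:inv} over $t$, the quotients $q_0$ and $q'_s$ have the same essential vertices and the same values there.

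\medskip\noindent\textbf{Step I.} \emph{The quotients $q_0$ and $q'$ agree at each geometric point $y$ of $\cZ_s\cap\cZ'_s$.}

Promote $y$ to a map from a logarithmic point $t'$ with characteristic monoid $\mathbb N$. By (T3) we may take this map so divisible that $\cZ_{t'}\cap\cZ'_{t'}$ is an expansion. By Lemma~\ref{lem:inv}, the pullbacks of $q_0$ and $q'$ to this expansion have the same essential vertices and the same values there. They are equal by Proposition~\ref{prop:id}, and $y$ lifts to this expansion.

\medskip\noindent\textbf{Step II.} \emph{There is a map $\cE\to\cG$ of complexes on $X_\cZ$ whose derived restriction to $X_z$ is $q_{0,z}$, for every geometric point $z$ of $\cZ_s$.}

Shrink $S$ so that the expansions come from $\Gamma$ and $\Gamma'$ over $\sigma$, with common refinement $\Gamma''$. Let $\cY$ be the \emph{derived} fibre product $\cA_{\Gamma''}\times_{\cA_\sigma}S$. Its classical truncation is $\cZ\cap\cZ'$. Since $\cA_\Gamma$ and $\cA_{\Gamma'}$ are flat over $\cA_\sigma$, we have proper maps
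\[
\cZ\xleftarrow{\ p\ }\cY\xrightarrow{\ p'\ }\cZ'
\]
over $\cA$, which are derived base changes of subdivisions. We use the same letters after base change to $X$, and put
\[
\cG=Rp_*Lp'^*\cF'.
\]
This complex is bounded above and has coherent cohomology. As $\cE$ is flat over $\cA$ we have $Lp^*\cE=Lp'^*\cE$, so adjunction turns $q'$ into a map $\cE\to\cG$.

In characteristic zero, derived pushforward along a proper map of Deligne--Mumford type commutes with every derived base change \cite[Corollary 1.4.5]{DG}. By (T4), the derived fibre $\cY_z$ of $p$ therefore satisfies $R\Gamma(\cY_z,\cO)=k(z)$.

Let $V\subset X_z$ be an affine open, and let $E\to F_0$ be the map given by $q_0$ on sections over $V$. Restrict $Lp'^*\cF'$ to $V\times\cY_z$ and push it forward to $\cY_z$. The result is a flat module $\cM$ with a map $E\otimes\cO\to\cM$. By Step I, every geometric fibre of this map is $E\to F_0$, up to extension of scalars. Choose a $k(z)$-linear section $F_0\to E$. The resulting map $F_0\otimes\cO\to\cM$ is an isomorphism by (C1). Hence
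\[
R\Gamma(V,\cG|^L_{X_z})=R\Gamma(\cY_z,\cM)=F_0.
\]
The last identification is evaluation at any $k(z)$-point of $\cY_z$, so it respects the maps from $E$.

\medskip\noindent\textbf{Step III.} \emph{The sheaf $\cF=\mathcal H^0(\cG)$ is the required quotient.}

By Step II, (C2) and Nakayama's lemma, the following hold at every point of $X_\cZ$ above $s$: the complex $\cG$ has no cohomology in positive degrees, $\cF$ is flat over $\cZ$, and $\cE\to\cF$ is surjective. These conditions are open and $X_\cZ\to S$ is proper, so they hold everywhere after shrinking $S$.

The counit $Lp^*\cG\to Lp'^*\cF'$ now gives a map $p^*\cF\to p'^*\cF'$ of quotients of $\cE$ over $\cZ\cap\cZ'$. It is surjective, its target is flat, and by Step I it is bijective on the fibres above $s$. Its kernel therefore vanishes above $s$, and by properness it vanishes over a neighbourhood of $s$.
\end{proof}

\begin{corollary}\label{cor:match}
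Equivalent pairs match.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:inv} the proposition applies at every point, with $t=s$. By Corollary~\ref{cor:unique} the quotient it produces is the given one.
\end{proof}

\subsection{The locus where a quotient moves}
Suppose that $S\to\cA_\sigma$ is strict, and that $\kappa$ is the intersection of $\sigma$ with a rational linear subspace. Then $S_\kappa=S\times_{\cA_\sigma}\cA_\kappa$ is a subfunctor of $S$. It is a logarithmic scheme, affine and logarithmically \'etale over $S$, because it is locally pulled back from the toric map $\Spec\C[\kappa^\vee\cap P_\sigma^{\mathrm{gp}}]\to\Spec\C[P_\sigma]$.

\begin{proposition}\label{prop:locus}
Let $W\subset S$ be the subsheaf of maps $T\to S$ for which $q'_T$ has a representative on $\cZ_T$. Then $W$ is an algebraic space with logarithmic structure, logarithmically \'etale over $S$. If both expansions come from subdivisions over $\sigma$, then $W$ is covered by open subfunctors, each of which is an open subscheme of some $S_\kappa$.
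\end{proposition}
\begin{proof}
The first claim is local on $S$ and follows from the second. Let $t\to W$ be a logarithmic point lying over the point $s$ of $S$. We construct an open subfunctor containing $t$.

Let $v'_1,\dots,v'_n$ be the essential vertices of $q'$ at $s$. After passing to a Zariski open subset of $S$, we may assume that $\sigma$ is the cone of $s$, and by Lemma~\ref{lem:open} that the $v'_i$ are essential everywhere. By Lemma~\ref{lem:inv} there are vertices $v_i$ of $\cZ_s$ which equal $v'_i$ over $t$. Both $v_i$ and $v'_i$ map the interior of $\sigma$ into the interior of the same cone of $\Sigma$. Put
\[
\kappa=\{u\in\sigma : v_i(u)=v'_i(u)\text{ for all }i\}.
\]
Then $t$ factors through $S_\kappa$. Proposition~\ref{prop:move}, applied over $S_\kappa$, gives an open subscheme $O\subset S_\kappa$ which contains $t$ and lies in $W$.

To see that $O$ is open in $W$, it suffices to show that $W\cap S_\kappa$ is open in $W$. Take a map $T\to W$. The points of $T$ at which $v_i=v'_i$ for all $i$ form an open subscheme $T^o$, because equality of sections of the characteristic sheaf is an open condition. Clearly $T^o$ factors through $S_\kappa$. Conversely, let $t_2\to T$ be a logarithmic point which factors through $S_\kappa$, and let it lie over the point $t_1$ of $T$. Since $v'_i$ is essential at $t_1$, Lemma~\ref{lem:inv} shows that it is a vertex of $\cZ_{t_1}$. It equals the vertex $v_i$ over $t_2$, and distinct vertices of an expansion stay distinct under this base change. So $t_1$ lies in $T^o$, and $T\times_SS_\kappa=T^o$.
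\end{proof}

\section{Flat limits after Raynaud and Gruson}\label{sec:limits}
In this section we prove the valuative criterion.

\subsection{Valuative logarithmic structures}
\begin{situation}\label{sit}
Let $R$ be a valuation ring over $\C$ with algebraically closed fraction field $K$. Let $\alpha\colon M_K\to K$ be an integral logarithmic structure for which $M_K/K^*$ is the non-negative part of a totally ordered $\mathbb Q$-vector space, possibly zero. Give $R$ the maximal extension $M_R=\alpha^{-1}(R)$. Write $\eta\to S$ for the resulting map of logarithmic schemes. Both are filtered limits of fine and saturated logarithmic schemes, and we evaluate $\Q$ on them by taking colimits.
\end{situation}

Any valuation ring with a fine and saturated logarithmic structure at its generic point is brought into this situation by extending the field and the monoid. For a trait with trivial or standard logarithmic generic point, we are simply making all ramified base changes at once.

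The monoid $M_R/R^*$ is also the non-negative part of a totally ordered $\mathbb Q$-vector space. So a map from $S$ or $\eta$ to $\cA_\sigma$ lifts uniquely to every subdivision of $\sigma$. By (T3), every modification over $S$ is an expansion, and in particular is flat over $R$.

\subsection{Existence and uniqueness of limits}
We use the flattening theorem \cite[Premi\`ere partie, Th\'eor\`eme 5.2.2]{RG}, \cite[Tag 0815]{Stacks} in the following form. Let $Y$ be a scheme of finite presentation over a ring $C$, and let $a\in C$. Let $\cF$ be a quasi-coherent sheaf of finite type on $Y$, whose restriction over $C[1/a]$ is finitely presented and flat. Then there is a finitely generated ideal $J\subset C$, containing a power of $a$, such that the strict transform of $\cF$ is finitely presented and flat over the blowup of $J$.

\begin{theorem}\label{thm:val}
In Situation~\ref{sit}, the restriction map $\Q(S)\to\Q(\eta)$ is bijective.
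\end{theorem}
\begin{proof}
\textbf{Uniqueness.} Two sections over $S$ have representatives on a common expansion. If the sections agree over $\eta$, then so do these representatives, by Corollary~\ref{cor:unique}. They are then equal by Lemma~\ref{lem:dense}.

\medskip\noindent\textbf{Existence.} Let $(\cZ_\eta,q)$ be a pair over $\eta$. It comes from a saturated $\Gamma$ over some $\sigma$, and a map $P_\sigma\to M_K$ whose composite with $\alpha$ kills $P_\sigma\setminus\{0\}$. This map lands in $M_R$, so $\cZ_\eta$ extends to an expansion $\cZ$ over $S$. The quotient $q$ spreads out over $R[1/a]$ for some $a\neq0$.

Consider a chart $[\Spec C_\gamma/H_\gamma]$ of $\cZ$ as in (T2). Apply the flattening theorem to the image of $\cE$ in the pushforward of $q$ from the locus $a\neq0$. We obtain an ideal $J_\gamma=(f_1,\dots,f_r)$ of $C_\gamma$, containing a power of $a$, such that $q$ extends to a quotient over the blowup of $J_\gamma$. This ideal need not be homogeneous.

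Write $f_i=\sum_jf_{ij}$ as a sum of non-zero homogeneous components. By (T2), each $f_{ij}$ is a monomial times an element of $R\setminus\{0\}\subset M_R$. Enlarge $P_\sigma$ to contain these coefficients. The $f_{ij}$ then correspond to linear functions on $\gamma$. Subdivide $\Gamma$ so that, for every $\gamma$, these functions are totally ordered on each new cone $\gamma'\subset\gamma$. This defines an expansion $\cZ'\to\cZ$ over $S$. We claim that $q$ extends over $\cZ'$.

Let $Z'$ be the pullback of $\Spec C_\gamma$ to $\cZ'_{\gamma'}$. It is an $H_\gamma$-torsor over $\cZ'_{\gamma'}$. On $Z'$ one of the components, say $f_{11}$, divides all the others, with homogeneous ratios. In particular
\[
f_1=g\,f_{11},\qquad g=1+(\text{terms of non-zero weight}).
\]
By independence of characters, $g$ does not vanish identically on any fibre of the torsor. So the open set $\{g\neq0\}$ is a smooth cover of $\cZ'_{\gamma'}$. On this open set $J_\gamma$ generates the ideal $(f_{11})$. This ideal is invertible, because it contains a power of $a$ and $Z'$ is flat over $R$. Hence $\{g\neq0\}$ maps to the blowup of $J_\gamma$, and $q$ extends over it.

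We have extended $q$ over a smooth cover of $\cZ'$. The overlaps are flat over $R$, so the extensions agree on them by Lemma~\ref{lem:dense}. They descend to $\cZ'$.
\end{proof}

\section{The logarithmic Quot space}\label{sec:quot}
In this section we prove Theorem~\ref{main}. A logarithmic point has only split strict \'etale covers, so each of its maps to $\Q$ is represented by a pair $(\cZ,q)$. Together with Corollary~\ref{cor:unique}, this proves the assertion about points.

\subsection{Representability}\label{sec:rep}
Let $\Gamma$ be a saturated subdivision of $\Sigma\times\sigma$. Let $V_\Gamma(T)$ be the set of logarithmic maps $T\to\cA_\sigma$ together with a quotient over the resulting expansion.

The Quot functor of a finitely presented sheaf on a proper, finitely presented family of Deligne--Mumford stacks is a separated algebraic space, locally of finite presentation over the base \cite[Theorem 1.1]{OS}. Apply this to $X_{\cA_\Gamma}\to\cA_\sigma$. Flatness over $\cA_\Gamma$ is an open condition, by properness and the fibrewise criterion for flatness. By (T1), the resulting open substack represents $V_\Gamma$ when given the logarithmic structure of $\cA_\sigma$.

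The points of $V_\Gamma$ with finite automorphism group form an open Deligne--Mumford substack. Choose a strict \'etale atlas $U_\Gamma$ of this substack, and let $U$ be the disjoint union of the $U_\Gamma$ over all $(\sigma,\Gamma)$.

\begin{proposition}
The map $U\to\Q$ is representable by algebraic spaces with logarithmic structure, and is logarithmically \'etale.
\end{proposition}
\begin{proof}
Let $S\to\Q$ be a map. By Proposition~\ref{prop:locus}, the locus $W\subset U_\Gamma\times S$ where it has a representative on the expansion of $U_\Gamma$ is representable. Over $W$ this expansion carries two quotients. By Corollary~\ref{cor:unique}, $U_\Gamma\times_\Q S$ is the closed subspace on which they are equal. It is locally of finite presentation over $S$.

Now let $T\subset T_1$ be a strict square-zero thickening, with compatible maps $T\to U_\Gamma$ and $T_1\to\Q$. The map $T\to\cA_\sigma$ extends uniquely to $T_1$, and gives an expansion over $T_1$. The locus where $T_1\to\Q$ has a representative on this expansion contains $T$ and is logarithmically \'etale over $T_1$. So it is all of $T_1$. We obtain a unique compatible map $T_1\to V_\Gamma$, and this lifts uniquely to $U_\Gamma$.
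\end{proof}

To prove that $U$ is a cover, we move the inessential vertices until they have no freedom left.

\begin{proposition}
Let $S\to\Q$ be a map. Locally on $S$ there is a logarithmic modification of $S$ which lifts to $U$ strict \'etale locally. Thus $U\to\Q$ is a logarithmic \'etale cover.
\end{proposition}
\begin{proof}
Work near a point $s$ with cone $\sigma$. We may assume that $S=\Spec R$ has a chart $P_\sigma\to R$, and that the map is represented by a quotient $q$ on the expansion given by $\Gamma$. Let $\bv=(v_1,\dots,v_n)$ be the linear map on $\sigma$ which lists the essential vertices at $s$. By Lemma~\ref{lem:open} we may assume that the $v_i$ are essential everywhere. Put
\[
\hat\sigma=\{(u,u')\in\sigma\times\sigma:\bv(u)=\bv(u')\}.
\]
Using the first projection, form
\[
\hat S=S\times_{\cA_\sigma}\cA_{\hat\sigma}=[\Spec C/H],\qquad C=R\otimes_{\C[P_\sigma]}\C[P_{\hat\sigma}],\qquad H=\ker(\TT_{\hat\sigma}\to\TT_\sigma).
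\]
The diagonal is a section of $\hat\sigma\to\sigma$, so $C^H=R$. Let $\hat\cZ$ be the expansion over $\hat S$ obtained from $\Gamma$ by the \emph{second} projection.

The diagonal meets the interior of $\hat\sigma$. It therefore maps $s$ to the point $\hat s$ of $\Spec C$ at which all non-constant monomials vanish. The two expansions coincide over $s$, and the $v_i$ are vertices of both. By Proposition~\ref{prop:move}, $q$ has a representative on $\hat\cZ$ near $\hat s$. The largest open set with this property is $H$-invariant, so the ideal of its complement contains a homogeneous element not vanishing at $\hat s$. This element has weight zero, and hence lies in $R$. After inverting it we have a representative over all of $\Spec C$. By uniqueness it descends to $\hat S$, and defines a map $\hat S\to V_\Gamma$ over $\Q$.

Let $\rho$ be a face of $\sigma$ on which $\bv$ is injective, and let $\hat\rho$ be the face $\{u'\in\rho\}$ of $\hat\sigma$. Let $y\in V_\Gamma$ be the image of a geometric point of the open substack $S\times_{\cA_\sigma}\cA_{\hat\rho}$ of $\hat S$. Then $\Aut(y)$ is a subgroup of $\TT_\rho$. Each $v_i$ maps it into the stabiliser of the quotient at $v_i$, which is finite by Lemma~\ref{lem:inv}. Since $\bv$ has finite kernel on $\TT_\rho$, the group $\Aut(y)$ is finite. So this open substack lifts to $U_\Gamma$ strict \'etale locally.

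Finally, for $u\in\sigma$ the polyhedron $\{u'\in\sigma:\bv(u')=\bv(u)\}$ contains no line, and so has an extreme point. The map $\bv$ is injective on the smallest face of $\sigma$ containing that point. Thus the cones $\hat\rho$, each of which projects injectively to $\sigma$, have images covering $\sigma$. Choose a subdivision of $\sigma$, with small enough lattices, such that each of its cones lifts to some $\hat\rho$. It defines the required modification of $S$.
\end{proof}

\subsection{Open subscheme}\label{sec:open}
A sheaf $\cF$ on $X$ is \emph{transverse} if its restriction to each closed stratum has no non-zero local section supported on the boundary of that stratum. Equivalently, at each point the local equations of the branches of $D$ form an $\cF$-regular sequence in every order. By the local criterion for flatness, this says that $\cF$ is flat over $\cA$. Hence $\Quot(X,\cE)^o$ is the chart $V_\Gamma$ for $\sigma=0$ and $\Gamma=\Sigma$.

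By Corollary~\ref{cor:unique}, its pullback along a map $S\to\Q$ is the locus $W$ of Proposition~\ref{prop:locus} for $\cZ=\cA\times S$. In the proof of that proposition every $v_i$ is now zero. So $v'_i$ vanishes at an interior point of $\sigma$. It takes values in a strictly convex cone, and therefore vanishes identically. Thus $\kappa=\sigma$, and $W$ is an open subscheme of $S$.

\subsection{Universally closed and separated}
This assertion is Theorem~\ref{thm:val}, so the proof of Theorem~\ref{main} is complete. \qed

\medskip
In \cite[\S8.3]{KH} the criterion is stated for the stacks underlying algebraic models of $\Q$. That form follows by the argument of \cite[Theorem 2.2.5.2]{MW22}.

\begin{corollary}\label{cor:models}
Let $\mathsf M\to\Q$ be a logarithmic modification, where $\mathsf M$ is an algebraic stack with logarithmic structure. Then the stack underlying $\mathsf M$ satisfies the valuative criteria for being universally closed and separated.
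\end{corollary}
\begin{proof}
It suffices to test valuation rings $R$ with algebraically closed fraction field $K$. Promote a given $K$-point to a map $\eta\to\mathsf M$, with $\eta$ as in Situation~\ref{sit}. Since $M_R$ is the direct image of $M_K$, the extensions of the $K$-point over $R$ are the same as the extensions of this map over $S$. Logarithmic modifications are bijective on $S$-points and on $\eta$-points, so Theorem~\ref{thm:val} applies.
\end{proof}

\subsection{Non-reduced expansions}\label{sec:nonreduced}
Call a modification \emph{equidimensional} if the cones of $\Gamma$ map onto faces of $\sigma$, with no condition on lattices. Every integral modification is equidimensional. Integrality alone is not preserved by fine and saturated base change: adjoining a square root of $x^2$ to $\C[x^2,xy,y^2]$ and saturating gives the non-flat extension $\C[x,y]$. To define a functor one therefore needs a condition which is stable under pullback. We show that the choice does not affect the theorem.

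\begin{proposition}
Take any class of equidimensional modifications which contains the expansions and is stable under pullback. Let $\Q^+$ be the sheaf defined with this class in place of the expansions. Then Theorem~\ref{main} holds for $\Q^+$, with the same $U$.
\end{proposition}
\begin{proof}
Let $S$ have a chart $P$, and let $S'\to S$ be the Kummer cover given by $P\subset\frac1nP$, with finite group $G$. For $T$ over $S$ put $T'=T\times_SS'$. Then $T'\to T$ is finite and $\cO_T=\cO_{T'}^G$, because a saturated monoid is the weight zero part of any Kummer extension of it. By Lemma~\ref{lem:dense}, equality of quotients over $T$ can be tested over $T'$.

For sufficiently divisible $n$, any finite set of equidimensional modifications becomes a set of expansions over $S'$. So Corollaries~\ref{cor:unique} and \ref{cor:match} hold for $\Q^+$, and equivalence can be tested over $S'$. It follows that $\Q$ is a subsheaf of $\Q^+$, that each section of $\Q^+$ lies in $\Q$ after a local Kummer cover, and that the two sheaves have the same values in Situation~\ref{sit}. The arguments of Sections~\ref{sec:rep} and \ref{sec:open} will thus apply once we prove Proposition~\ref{prop:locus} for $q'\in\Q^+(S)$ and an expansion $\cZ$.

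A map $T\to S$ lies in $W$ as soon as $T'$ does. Indeed, a representative over $T'$ is $G$-invariant by uniqueness, so its classifying map to the relative Quot space of $X_\cZ/S$ factors through $T'/G=T$. We know that $W'=W\times_SS'$ is covered by open subfunctors $O'$, each open in some $(S_\kappa)'$. Replace $O'$ by the union of its $G$-translates. It is then the preimage of an open subscheme $O\subset S_\kappa$, which lies in $W$. For any $T\to W$, the subfunctor $O\times_ST$ of $T$ is the image of the invariant open subscheme $O'\times_{S'}T'$ of $T'$, because the equations of $\kappa$ can be tested on Kummer covers. So the $O$ are open subfunctors covering $W$.
\end{proof}

\section{Examples}\label{sec:ex}
In both examples $X=\mathbb P^1$ and $D=\{0\}$, so that $\Sigma=\mathbb R_{\geq0}$.

\subsection{An inessential vertex}
Let $\sigma=\{0\leq a\leq b\}$, and let $\Gamma$ have vertices $0$, $a$ and $b$. Consider the structure sheaf of a point in the interior of the component at $a$. Its essential vertices are $0$ and $a$. The vertex $b$ contributes a copy of $\mathbb G_m$ to the automorphism group in $V_\Gamma$. The only non-zero face on which $\bv$ is injective is $\{a=b\}$, so the construction of Section~\ref{sec:rep} slides $b$ onto $a$.

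\subsection{Why the fibre product is derived}
Let $\sigma=\mathbb R^2_{\geq0}$ with coordinates $a,b$, and let $S=\Spec\C[x,y]/(x^2,y^2)$ with chart $(x,y)$. Let $\cZ$ have vertices $0,a$ and let $\cZ'$ have vertices $0,b$. Over the vertex $a$, the intersection $\cZ\cap\cZ'$ is the logarithmic blowup of $(x,y)$, on which the non-zero function $xy$ vanishes. So (T4) fails after ordinary base change to $S$. This is why Corollary~\ref{cor:unique} needs a proof, and why Proposition~\ref{prop:move} uses $\cY$ in place of $\cZ\cap\cZ'$.

\begin{thebibliography}{DHK+26}
\bibitem[AK00]{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000), 241--273.
\bibitem[Bri99]{Bri} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.
\bibitem[CN24]{CN} F. Carocci and N. Nabijou, \emph{Rubber tori in the boundary of expanded stable maps}, J. London Math. Soc. 109 (2024).
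\bibitem[DG13]{DG} V. Drinfeld and D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013), 149--294.
\bibitem[DHK+26]{DHKMS} H. Dell, X. Hu, P. Kennedy-Hunt, K. Manali Rahul and M. Schimpf, \emph{Coherent sheaves in logarithmic geometry}, arXiv:2604.05053.
\bibitem[Ful93]{Ful} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem[KH23]{KH} P. Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.
\bibitem[KHR25]{KHR} P. Kennedy-Hunt and D. Ranganathan, \emph{Logarithmic Quot spaces, boundedness, and $K$-tropicalizations}, arXiv:2508.08175.
\bibitem[LW15]{LW} J. Li and B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015), 841--921.
\bibitem[Mol21]{Mol} S. Molcho, \emph{Universal stacky semistable reduction}, Israel J. Math. 242 (2021); arXiv:1601.00302.
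\bibitem[MR24]{MR} D. Maulik and D. Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024); arXiv:2006.06603.
\bibitem[MW22]{MW22} S. Molcho and J. Wise, \emph{The logarithmic Picard group and its tropicalization}, Compos. Math. 158 (2022); arXiv:1807.11364.
\bibitem[MW23]{MW23} S. Molcho and J. Wise, \emph{Remarks on logarithmic \'etale sheafification}, arXiv:2311.05172.
\bibitem[Nee92]{Nee} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.
\bibitem[Ogu18]{Ogus} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.
\bibitem[OS03]{OS} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003), 4069--4096.
\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.
\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}.
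\bibitem[Tev07]{Tev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007), 1087--1104.
\bibitem[TV21]{TV} J. Tevelev and T. Vogiannou, \emph{Spherical tropicalization}, Transform. Groups 26 (2021); arXiv:1511.02203.
\end{thebibliography}
\end{document}
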